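\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\DE}{\vec{\mathcal{E}}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Stochastic Belief Propagation without Contractivity:\\
Optimal Complexity on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One update of the sum-product, or belief propagation (BP), algorithm costs order $d^2$ operations per edge when the variables take $d$ values. The stochastic belief propagation (SBP) algorithm of Noorshams and Wainwright reaches mean-squared error $\delta$ with $O(d/\delta)$ operations per edge, but on graphs with cycles this guarantee requires the BP update to be a contraction. We remove that requirement. We give a randomized message-passing algorithm that, on every pairwise Markov random field with positive potentials, solves the BP fixed point equations to mean-squared error $O(\delta)$. It uses $O(d/\delta)$ operations per edge for all $\delta\ge 1/d$, and sends $O(\delta^{-1}\log d)+\delta^{-1-o(1)}$ bits per edge. The constants depend only on the maximum degree and on the dynamic range of the edge potentials. Lower bounds show that the operation count is optimal up to a constant, and the bit count up to a factor $\delta^{-o(1)}$. The main tool is a compressibility property: the messages stay within $\epsilon$ of a subspace of dimension $\epsilon^{-o(1)}$, whatever the value of $d$. We also show that SBP itself converges whenever the computation tree has a unique Gibbs measure, but can fail when the BP fixed point is merely unique.
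\end{abstract}

\section{Introduction}

Belief propagation is a standard method for approximating the marginals of a graphical model. On a graph with cycles, its purpose is to solve a system of fixed point equations, whose solutions are the stationary points of the Bethe free energy~\cite{YFW}. Two difficulties arise. Each update multiplies a vector by a $d\times d$ matrix, where $d$ is the number of states, and the updates need not converge.

Noorshams and Wainwright~\cite{NW} addressed the first difficulty by replacing the product with one randomly chosen column. Their main theorem states that if the BP update is a Euclidean contraction, then the resulting SBP algorithm has mean-squared error $O(1/t)$ after $t$ iterations. Accuracy $\delta$ therefore costs $O(d/\delta)$ operations per edge, which improves on BP when $\delta\ge1/d$. They asked whether the contraction condition can be relaxed, and whether the method can be related to minimization of the Bethe free energy. The extensions to continuous variables~\cite{NW2} and to generalized BP~\cite{HJN} keep a contraction condition on graphs with cycles. General results on stochastic approximation allow other norms and give sharper tails (e.g.,~\cite{Cha}), but they too assume that the mean dynamics are stable. Particle BP~\cite{IM} approximates the BP iterates, and so does not cure their failure to converge.

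The second difficulty has been addressed by minimizing the Bethe free energy directly~\cite{WT,TW,Yui,KTT}. Shin~\cite{Shin} obtained a polynomial bound of this kind. For binary models with $n$ nodes and bounded degree, his method makes every edge residual at most $\epsilon$ in $\widetilde O(n^2\epsilon^{-4})$ iterations, and he outlines an extension to larger alphabets. These methods work with the full table of each edge potential. To our knowledge, no method has been shown to find an approximate fixed point of an arbitrary model at a cost linear in $d$.

In this paper we overcome both difficulties with an algorithm that we call \emph{anchored stochastic belief propagation} (ASBP). It attains the $O(d/\delta)$ complexity of SBP throughout the range $\delta\ge1/d$, with no assumption on the convergence of BP or on its fixed points (Theorem~\ref{ThmMain}). This complexity cannot be improved, even on a single edge (Theorem~\ref{ThmLower}). Some change to the algorithm is necessary: the original SBP converges under Gibbs uniqueness, but it fails on a 13-node model whose fixed point is unique (Theorem~\ref{ThmSBP}).

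Section~\ref{SecBack} fixes notation and recalls SBP. Section~\ref{SecMain} describes the algorithm and states the results. The proofs are in Section~\ref{SecProofs}, apart from three lemmas that are proved in the appendices. Section~\ref{SecDisc} lists what remains open.

\section{Background}\label{SecBack}

\subsection{Graphical Models and the Sum-product Algorithm}

Let $(\mathcal V,\mathcal E)$ be a finite graph of maximum degree $\rho$, with neighborhoods $\Nb(u)$ and set of directed edges $\DE$. A pairwise Markov random field with state space $\X=\{1,\dots,d\}$ is a distribution proportional to $\prod_u\psi_u(x_u)\prod_{\{u,v\}\in\mathcal E}\psi_{uv}(x_u,x_v)$, with positive potentials and the convention $\psi_{uv}(x,y)=\psi_{vu}(y,x)$. After rescaling, we have
\[
1\le\psi_{uv}(x,y)\le\kappa
\]
for some $\kappa\ge2$. We call $\psi_{uv}(x,\cdot)$ the \emph{column} of $x$, and write $\pi_u$ for $\psi_u$ normalized to sum to one.

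For a measure $\nu$ and a scalar or vector-valued function $f$, write $\nu f=\sum_x\nu(x)f(x)$. Define
\[
K^\nu_{uv}f(y)=\sum_x\nu(x)\psi_{uv}(x,y)f(x),\qquad
H_{uv}(m)=K^{\pi_u}_{uv}\prod_{w\in\Nb(u)\setminus v}m_{wu}.
\]
The BP update $F_{uv}(m)$ is $H_{uv}(m)$ normalized to sum to one. By Brouwer's theorem, $F$ has at least one fixed point.

\subsection{Stochastic Belief Propagation}

Let $\Gamma_{uv}(x)$ be the column of $x$, normalized to sum to one. At time $t$, independently on each directed edge, SBP draws a state $J$ with probability proportional to $\psi_u(J)\big(\sum_y\psi_{uv}(J,y)\big)\prod_{w\in\Nb(u)\setminus v}m^t_{wu}(J)$, and sets
\[
m^{t+1}_{uv}=(1-\lambda^t)m^t_{uv}+\lambda^t\,\Gamma_{uv}(J).
\]
The initial messages are positive probability vectors. The conditional mean of $\Gamma_{uv}(J)$ is $F_{uv}(m^t)$. Theorem~2 of~\cite{NW} assumes that
\begin{equation}\label{EqContract}
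\|F(m)-F(m')\|_2\le(1-\mu/2)\|m-m'\|_2
\end{equation}
for some $\mu>0$. It shows that, for suitable step sizes, $m^t$ converges almost surely to the fixed point $m^*$ and $\E\|m^t-m^*\|_2^2/\|m^*\|_2^2=O(1/(\mu^2t))$.

\subsection{Accuracy and Cost}

Without~\eqref{EqContract} there may be many fixed points, so we measure accuracy by the residual
\[
\Res(m)=\frac{d}{|\DE|}\,\|F(m)-m\|_2^2 .
\]
The entries of a message have order $1/d$, so this is a relative error. Since $\|m^*\|_2^2\ge|\DE|/d$ for any fixed point, it is at least as large as the squared residual in the normalization of~\cite{NW}.

We count real arithmetic operations, evaluations of elementary functions, uniform random draws and readings of potential entries at unit cost. No preprocessing is free. Both endpoints of an edge can read $\psi_{uv}$, only $u$ can read $\psi_u$, and node $v$ must output $m_{uv}$. All nodes know $\kappa$, $\rho$ and $\delta$, and share one random integer. Throughout, $c$ and $C$ are positive constants that depend only on $(\kappa,\rho)$, and $C_\alpha$ may also depend on $\alpha$.

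\section{Algorithm and Main Results}\label{SecMain}

\subsection{Anchored Stochastic Belief Propagation}

The algorithm has three stages. The first replaces each state space by somewhat fewer than $1/\delta$ weighted particles. The second finds an approximate fixed point of the particle model. The third returns to the full state space by one batch of column samples. Given $\delta\in(0,1/2]$, set
\[
k=\lceil\delta^{-1/(6\rho)}\rceil,\quad N=\lceil1/(k\delta)\rceil,\quad T=\lceil1/\delta\rceil,\quad L=\lceil\log(1/\delta)\rceil,\quad\theta=L\sqrt\delta .
\]
Let $\eta\in(0,1)$ be the constant of Lemma~\ref{LemDescent} below. Every transmitted real number is rounded up to a multiple of $\delta^2$.

\paragraph{(I) Weighted particles.}
Each node $s$ draws $k$ \emph{landmarks} $Y^s_1,\dots,Y^s_k$ and $N$ \emph{particles}, all independently from $\pi_s$, and sends them to its neighbors. Let $\pi^0_w$ be the empirical distribution of the particles of $w$. Node $w$ computes
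\[
\Phi_w(x)=\bigotimes_{s\in\Nb(w)}\Big(\frac{\psi_{sw}(Y^s_j,x)}{\kappa\sqrt k}\Big)_{j=1}^k,\qquad
z=(\pi_w-\pi_w^0)\Phi_w,\qquad
\Omega=\big(\pi_w(\Phi_w\Phi_w^{\top})+I/k\big)^{-1}.
\]
It sets $\hat\pi_w(x)=\pi^0_w(x)\big(1+\langle\Omega z,\Phi_w(x)\rangle\big)$ if $k\|z\|\le1/2$, and $\hat\pi_w=\pi_w^0$ otherwise. Since $\|\Phi_w(x)\|\le1$ and $\|\Omega\|\le k$, we have $\frac12\pi_w^0\le\hat\pi_w\le\frac32\pi_w^0$. Let $\nu_w$ be $\hat\pi_w$ normalized to sum to one.

\paragraph{(II) Anchored updates.}
In this stage all functions are restricted to the particles. Write
\[
K_{uv}=K^{\nu_u}_{uv},\qquad q_u[\varphi]=e^\varphi/\nu_u(e^\varphi),\qquad G_{uv}(\varphi)=\log K_{uv}q_u[\varphi].
\]
Each directed edge has a log-message $\ell_{uv}$ and each node has an \emph{anchor} $h_u$, all initially zero. For each directed edge, $u$ also keeps a \emph{cache}, which is an initially empty orthonormal list $e_1,e_2,\dots$ in $L^2(\nu_u)$, and $v$ keeps the functions $K_{uv}e_i$. Let $t^*$ be a shared uniform element of $\{1,\dots,T\}$. For $t=0,\dots,t^*-1$, steps (a) and (b) are performed on every directed edge, and then step (c) at every node.
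\begin{enumerate}[(a)]
\item Node $u$ forms $q^t_{uv}=q_u[h_u^t-\ell^t_{vu}]$ and its component $q^\perp$ orthogonal to the cache. If $\|q^\perp\|_{L^2(\nu_u)}>\theta$, it appends the normalized $q^\perp$ to the cache, sends the image of this new element under $K_{uv}$, and resets $q^\perp=0$.
\item Node $u$ sends the coefficients $\langle q^t_{uv},e_i\rangle$ and the number $\nu_u|q^\perp|$. If $q^\perp\neq0$, it also sends $L^4$ independent particles $J_j$, drawn with probabilities proportional to $\nu_u(x)|q^\perp(x)|$, together with the signs of $q^\perp(J_j)$. Node $v$ computes
\begin{equation}\label{EqEstimate}
\sum_i\langle q^t_{uv},e_i\rangle K_{uv}e_i+\frac{\nu_u|q^\perp|}{L^4}\sum_j\operatorname{sign}(q^\perp(J_j))\,\psi_{uv}(J_j,\cdot),
\end{equation}
clips its values to $[1,\kappa]$, and takes the logarithm as $\ell^{t+1}_{uv}$.
\item Node $u$ sets
\begin{equation}\label{EqAnchor}
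h_u^{t+1}=(1-\eta)h^t_u+\eta\sum_{w\in\Nb(u)}\ell^{t+1}_{wu}.
\end{equation}
\end{enumerate}

\paragraph{(III) Extension.}
Node $u$ sends to $v$ the distribution on its particles proportional to $\nu_u\exp(\sum_{w\in\Nb(u)\setminus v}\ell^{t^*}_{wu})$. Node $v$ computes the corresponding average $n_{uv}$ of columns, on all $d$ states. Node $u$ then sends $T$ independent states, drawn with probabilities proportional to $\pi_u\prod_{w\in\Nb(u)\setminus v}n_{wu}$. The output $m_{uv}$ is the average of their columns, normalized to sum to one.

\medskip
The vector~\eqref{EqEstimate} is an unbiased estimate of $K_{uv}q^t_{uv}$. It uses the column sampling of SBP, but only on the part of $q^t_{uv}$ that the cache does not explain. With exact evaluation, stage (II) is BP when $\eta=1$ and Sinkhorn scaling when $\eta=0$. For small $\eta$ it is an inexact mirror descent on the Bethe free energy.

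Several ingredients are borrowed. Alternating scaling steps with updates of the node beliefs goes back to Welling and Teh~\cite{WT,TW}. Sampled and damped Sinkhorn iterations appear in~\cite{MP} and~\cite{CV}. The weights in stage (I) are a ridge form of survey calibration~\cite{DS}, and the cache is a greedy reduced basis~\cite{DPW}.

\subsection{Main Theoretical Results}

\subsubsection{Guarantees for Arbitrary Graphs}

\begin{theorem}[Arbitrary graphs]\label{ThmMain}
For every pairwise Markov random field and every $\delta\in(0,1/2]$, ASBP has the following properties.
\begin{enumerate}[(a)]
\item Its output satisfies
\begin{equation}\label{EqMain}
\E\,\Res(m)\;\le\;\frac1{|\DE|}\sum_{e\in\DE}\max_{y\in\X}\E\Big[d^2\big(F_e(m)(y)-m_e(y)\big)^2\Big]\;\le\;C\delta .
\end{equation}
\item If $\delta\ge1/d$, the expected number of operations is at most $C|\mathcal E|\,d/\delta$. For all $\delta$ and every $\alpha>0$, it is at most $C_\alpha|\mathcal E|\,d\,\delta^{-1-\alpha}$.
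\item For every $\alpha>0$, the expected number of bits sent along each edge is at most $C\delta^{-1}\log d+C_\alpha\delta^{-1-\alpha}$.
\end{enumerate}
\end{theorem}

Let $\mathcal C^0_e$ be the convex hull of the vectors $\Gamma_e(x)$, $x\in\X$. The output always lies in the compact set $\mathcal C^0=\prod_e\mathcal C_e^0$.

\begin{corollary}\label{Cor}
\begin{enumerate}[(a)]
\item If ASBP is run with $\delta=2^{-j}$ for $j=1,2,\dots$, then the distance from its outputs to the set of BP fixed points tends to zero almost surely.
\item If $\|m-m^*\|_2\le B\|F(m)-m\|_2$ on $\mathcal C^0$ for a fixed point $m^*$, then
\[
\E\|m-m^*\|_2^2\big/\|m^*\|_2^2\le CB^2\delta .
\]
Condition~\eqref{EqContract} gives $B=2/\mu$. A finite $B$ exists whenever $m^*$ is the only fixed point and $I-\nabla F(m^*)$ is nonsingular.
\end{enumerate}
\end{corollary}

\paragraph{Remarks:}
The constants do not depend on $d$, on the size of the graph, or on the node potentials. Under~\eqref{EqContract}, the corollary recovers the consistency and the order of the mean-squared error proved in~\cite{NW}, at the same order of cost when $\delta\ge1/d$. Theorem~\ref{ThmMain} applies equally when BP oscillates or has many fixed points. Our constants come from covering arguments and are very large, so SBP remains preferable when~\eqref{EqContract} is known to hold.

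\subsubsection{Lower Bounds}

\begin{theorem}[Optimality]\label{ThmLower}
Let $1/d\le\delta\le2^{-9}$. Consider any randomized algorithm that achieves $\E\,\Res(m)\le\delta$ for all models on a single edge with $\kappa=3$. There is an absolute constant $c_0>0$ such that:
\begin{enumerate}[(a)]
\item on some model, it reads at least $c_0d/\delta$ entries of the edge potential in expectation;
\item if $d$ is a power of two, then on some model the two nodes exchange at least $c_0\delta^{-1}\log(2\delta d)$ bits in expectation.
\end{enumerate}
\end{theorem}

\paragraph{Remarks:}
On a single edge the map $F$ is constant, so~\eqref{EqContract} holds. Thus, for fixed $\kappa\ge3$ and $\rho$, the worst-case cost per edge in this range of $\delta$ is $\Theta(d/\delta)$, with or without contractivity.

\subsubsection{The Scope of the Original Algorithm}

Define $\mathcal C_e^{j+1}=\conv F_e(\mathcal C^j)$ and $\mathcal C^j=\prod_e\mathcal C_e^j$. Up to normalization, $F_e$ is linear in each incoming message. Hence $\mathcal C_e^j$ is the convex hull of the messages produced by all boundary conditions on a computation tree of the corresponding depth. The condition that these sets shrink to points is the Gibbs uniqueness condition of Tatikonda and Jordan~\cite{TJ}.

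\begin{theorem}[Original SBP]\label{ThmSBP}
\begin{enumerate}[(a)]
\item Suppose that the diameter of $\mathcal C_e^j$ tends to zero for every $e$. If $\lambda^t\in(0,1)$, $\sum\lambda^t=\infty$ and $\sum(\lambda^t)^2<\infty$, then SBP converges almost surely to the unique fixed point.
\item There is a binary model on 13 nodes with a unique BP fixed point such that, for any initialization and any step sizes $\lambda^t=\Theta(1/t)$, the SBP iterates satisfy $\mathbb P(\Res(m^t)\to0)=0$.
\end{enumerate}
\end{theorem}

\section{Proofs}\label{SecProofs}

Write $\osc f=\max f-\min f$ and $\gamma=1-1/\kappa$. The map $G_{uv}$ ignores additive constants and takes values in $[0,\log\kappa]$. It satisfies the Birkhoff-type inequality
\begin{equation}\label{EqOsc}
\osc\big(G_{uv}(\varphi)-G_{uv}(\varphi')\big)\le\gamma\,\osc(\varphi-\varphi'),
\end{equation}
even if the left side is taken over all $y\in\X$. Indeed, the derivative of $G_{uv}(\varphi)(y)-G_{uv}(\varphi)(y')$ in a direction $\chi$ is $P_y\chi-P_{y'}\chi$, where $P_y$ is the distribution proportional to $\nu_ue^\varphi\psi_{uv}(\cdot,y)$. Every $P_y$ dominates the same measure $\nu_uq_u[\varphi]/\kappa$, which has mass $1/\kappa$. The derivative is therefore at most $\gamma\osc\chi$.

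\subsection{Proof of Theorem~\ref{ThmMain}}

For the analysis, we let stage (II) run for all $T$ steps. Define its evaluation errors and its residuals, both over the particles, by
\[
\xi^t_{uv}=\big\|\ell^{t+1}_{uv}-G_{uv}(h^t_u-\ell^t_{vu})\big\|_\infty,\qquad
r^t_{uv}=\osc\Big(G_{uv}\Big(\sum_{w\in\Nb(u)\setminus v}\ell^t_{wu}\Big)-\ell^t_{uv}\Big).
\]
The first two lemmas are deterministic. They hold for any node distributions $\nu_u$ and any log-messages $\ell^t$ with values in $[0,\log\kappa]$, provided that $\ell^0=0$, $h^0=0$ and~\eqref{EqAnchor} holds.

\begin{lemma}[Descent]\label{LemDescent}
There is a constant $\eta\in(0,1)$, depending only on $(\kappa,\rho)$, for which
\[
\sum_{t=1}^T\sum_e(r^t_e)^2\le C\Big(|\DE|+\sum_{t<T}\sum_e(\xi_e^t)^2\Big).
\]
\end{lemma}

\begin{lemma}[Compressibility]\label{LemWidth}
For every $\alpha>0$ there is a radius $j=j(\alpha)$ with the following property. Let $\epsilon>0$ and $e\in\DE$, and suppose that $\xi^t_{e'}\le\epsilon$ for all $t<T$ and all edges $e'$ within distance $j$ of $e$. Then the functions $q_e^t$, $t<T$, all lie within $C_\alpha\epsilon$, in the supremum norm, of one subspace of dimension at most $\lceil\epsilon^{-\alpha}\rceil$.
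\end{lemma}

The third lemma compares the particle model with the original one. Define $\hat H$ in the same way as $H$, with $\hat\pi$ in place of $\pi$. It depends on its argument only through the values at the particles, and returns functions on all of $\X$. Put $n^0=\exp(\ell^{t^*})$ and $n^{i+1}=\hat H(n^i)$.

\begin{lemma}[Extension]\label{LemExt}
For all $e\in\DE$ and $y\in\X$, we have $\E\big|H_e(H(n^2))(y)-H_e(n^3)(y)\big|^2\le C\delta$.
\end{lemma}

These lemmas are proved in Appendices~\ref{AppDescent}, \ref{AppWidth} and~\ref{AppExt}.

\subsubsection{Part (a): Accuracy}

We first bound the evaluation errors. Since $h_u^t$ takes values in $[0,\rho\log\kappa]$, we have $c\le q_e^t\le C$. A cache has at most $N\le2/\delta$ elements, and $|K_{uv}e_i|\le\kappa$. Rounding therefore changes~\eqref{EqEstimate} by at most $CN\delta^2\le C\delta$. Given the past, the second term of~\eqref{EqEstimate} is an average of $L^4$ independent variables with mean $K_{uv}q^\perp$, each bounded by $\kappa\theta$. By Hoeffding's inequality, it deviates by more than $\sqrt\delta$ at some particle with probability at most $2N\exp(-L^2/(2\kappa^2))\le C\delta^2$. Clipping does not increase the error, and the logarithm is $1$-Lipschitz on $[1,\kappa]$. Hence
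\begin{equation}\label{EqXi}
\mathbb P\big(\xi_e^t>C\sqrt\delta\big)\le C\delta^2 .
\end{equation}
Since $\xi_e^t\le\log\kappa$, it follows that $\E(\xi_e^t)^2\le C\delta$. Lemma~\ref{LemDescent} then gives
\begin{equation}\label{EqParticleRes}
\frac1{|\DE|}\sum_e\E(r_e^{t^*})^2\le C\delta .
\end{equation}

For a positive function $f$ on $\X$, let $\bar f$ be its multiple with average value one. For random families of messages, define
\[
\D(f,f')^2=\frac1{|\DE|}\sum_e\max_y\E\big(\bar f_e(y)-\bar f'_e(y)\big)^2 .
\]
The middle term of~\eqref{EqMain} is $\D(H(m),m)^2$. The function $\D$ satisfies the triangle inequality. All families below can be scaled to take values in $[c,C]$, and for such families we have three elementary bounds.
\begin{enumerate}[(i)]
\item $\D(f,f')^2$ is at most $C$ times the same expression without bars, because the normalizing constants are averages over $y$.
\item $\D(f,f')^2\le C|\DE|^{-1}\sum_e\E[\osc(\log f_e-\log f_e')^2]$.
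\item $\D(H(f),H(f'))\le C\,\D(f,f')$. This follows from (i), Jensen's inequality and the bound $|H_{uv}(\bar f)(y)-H_{uv}(\bar f')(y)|\le C\sum_w\pi_u|\bar f_{wu}-\bar f'_{wu}|$.
\end{enumerate}

On the particles, $\osc(\log n_e^1-\log n_e^0)=r_e^{t^*}$. Applying~\eqref{EqOsc} twice, and using (ii) and~\eqref{EqParticleRes}, we get $\D(n^1,n^2)+\D(n^2,n^3)\le C\sqrt\delta$. The family $n$ of stage (III) equals $n^1$ up to scaling and rounding, so $\D(n,n^1)\le C\delta$. Given $n$, the output is a normalized average of $T$ independent columns whose mean is proportional to $H(n)$. By (i), $\D(m,H(n))^2\le C/T$. With (iii), these bounds show that $\D(m,H(n^2))$ and $\D(m,H(n^3))$ are at most $C\sqrt\delta$. Finally, by (iii), (i) and Lemma~\ref{LemExt},
\[
\D(H(m),m)\le\D\big(H(m),H(H(n^2))\big)+\D\big(H(H(n^2)),H(n^3)\big)+\D\big(H(n^3),m\big)\le C\sqrt\delta .
\]

\subsubsection{Parts (b) and (c): Computation and Communication}

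Fix an edge $e$ and $\alpha>0$, and let $M$ be the final size of the cache of $e$. We claim that
\begin{equation}\label{EqCache}
\E M\le C_\alpha L\,\delta^{-\alpha/2}.
\end{equation}
By~\eqref{EqXi} and a union bound, the hypothesis of Lemma~\ref{LemWidth} holds with $\epsilon=C\sqrt\delta$, except on an event of probability at most $C_\alpha\delta$. As $M\le2/\delta$, this event contributes at most $C_\alpha$ to $\E M$. We may also assume that $L$ is so large that the distance $C_\alpha\epsilon$ in the lemma is at most $\theta/2$, since otherwise $M\le 2/\delta\le C_\alpha$.

Let $Q:\mathbb R^M\to L^2(\nu_u)$ have as its columns the functions $q_e^t$ that enlarged the cache, and let $s_1\ge\dots\ge s_M$ be its singular values. Each column is farther than $\theta$ from the span of the earlier ones, so $\prod_is_i^2\ge\theta^{2M}$. With $k_0=\lceil\epsilon^{-\alpha}\rceil$, the lemma gives $\sum_{i>k_0}s_i^2\le M\theta^2/4$. Moreover, $s_1^2\le CM$. If $M\ge2k_0$, the inequality of arithmetic and geometric means yields
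\[
\theta^{2M}\le(CM)^{k_0}(\theta^2/2)^{M-k_0}.
\]
Thus $M\le k_0+k_0\log_2(CM/\theta^2)\le Ck_0L$, which proves~\eqref{EqCache}.

We can now add up the costs per edge. The features in stage (I) have dimension at most $k^\rho\le C\delta^{-1/6}$. Stages (I) and (III) therefore use at most $C(dk^{2\rho}+k^{3\rho}+dN+dT)\le Cd/\delta$ operations. They send at most $C(\delta^{-1}\log d+NL)$ bits.

In stage (II), each node has at most $N'=\min(N,d)$ distinct particles, and each transmitted number or index takes at most $CL$ bits. Each step costs at most $CN'(M+L^4)$ operations and $CL(M+L^4)$ bits. Each enlargement of the cache costs a further $CN'^2$ operations and $CN'L$ bits. By~\eqref{EqCache}, the expected totals are at most $C_\alpha N'\delta^{-1-\alpha}$ operations and $C_\alpha\delta^{-1-\alpha}$ bits. This proves (c) and the second claim of (b). For the first claim, take $\alpha=1/(6\rho)$. Then $N\le2\delta^{-1+\alpha}$, so stage (II) uses at most $C\delta^{-2}$ operations, which is at most $Cd/\delta$ when $\delta\ge1/d$. \qed

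\subsection{Proof of Corollary~\ref{Cor}}

In part (a), the expected residuals are summable, so the residuals tend to zero almost surely. The claim follows because $F$ is continuous on the compact set $\mathcal C^0$. The bound in (b) follows from~\eqref{EqMain} and $\|m^*\|_2^2\ge|\DE|/d$. Under~\eqref{EqContract}, we have $\|m-m^*\|_2\le\|m-F(m)\|_2+(1-\mu/2)\|m-m^*\|_2$, which gives $B=2/\mu$. In the last case, the ratio $\|m-m^*\|_2/\|F(m)-m\|_2$ is bounded near $m^*$ by nonsingularity, and elsewhere by compactness. \qed

\subsection{Proof of Theorem~\ref{ThmLower}}

On a single edge, $F_{uv}$ is a constant vector $m^*$, and $\Res(m)\ge\frac d2\|m_{uv}-m^*\|_2^2$. In each part we choose the model at random and bound the average cost.

\paragraph{Part (a).}
Take uniform node potentials, and put $d'=\lfloor d/2\rfloor$ and $\beta=\sqrt{200\delta}<1$. Let $s_1,\dots,s_{d'}$ be independent uniform signs. Given these, let $Z_{xj}$ be independent signs with mean $\beta s_j$. Set $\psi_{uv}(x,j)=2+Z_{xj}$ and $\psi_{uv}(x,d'+j)=2-Z_{xj}$, and let any remaining entries equal $2$. Then $m^*(j)=(2+\bar Z_j)/(2d)$ for $j\le d'$, where $\bar Z_j=d^{-1}\sum_xZ_{xj}$.

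Put $\hat Z_j=2d\,m_{uv}(j)-2$. The average over $j$ of $\E(\hat Z_j-\bar Z_j)^2$ is at most $8(d/d')\delta\le24\delta$, and $\E(\bar Z_j-\beta s_j)^2\le1/d\le\delta$. So the average of $\E(\hat Z_j-\beta s_j)^2$ is at most $50\delta=\beta^2/4$, and the sign of $\hat Z_j$ differs from $s_j$ with average probability at most $1/4$. By Fano's inequality, the entries read carry at least $d'(1-h_2(1/4))$ bits of information about $s$, where $h_2$ is the binary entropy. Given the past, each reading adds at most $1-h_2((1+\beta)/2)\le\beta^2$ bits. The claim follows from the chain rule.

\paragraph{Part (b).}
Let $\psi_{uv}=2+U$, where $U$ is a Hadamard matrix whose first row consists of ones. Choose $p=\lfloor1/(512\delta)\rfloor$ disjoint blocks in $\{2,\dots,d\}$, each of size $b=\lfloor(d-1)/p\rfloor\ge255\delta d$. Draw $x_i$ uniformly from block $i$, independently for each $i$. Let $\pi_u$ be the equal mixture of the uniform distributions on $\X$ and on $\{x_1,\dots,x_p\}$. Then $m^*=(2+U^\top\pi_u)/(2d+\frac12)$.

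Define $\tilde\pi$ by $m_{uv}=(2+U^\top\tilde\pi)/(2d+\frac12)$. Since $UU^\top=dI$, we have $\Res(m)\ge\|\tilde\pi-\pi_u\|_2^2/16$. Node $v$ can estimate $x_i$ by maximizing $\tilde\pi$ over block $i$. Each mistake contributes at least $1/(8p^2)$ to $\|\tilde\pi-\pi_u\|_2^2$, so the expected number of mistakes is at most $128p^2\delta\le p/4$. By Fano's inequality, the transcript carries at least $p(\frac34\log_2b-1)$ bits of information about $(x_1,\dots,x_p)$. This is at least $c_0\delta^{-1}\log(2\delta d)$, and it bounds the expected length of the transcript from below. \qed

\subsection{Proof of Theorem~\ref{ThmSBP}}

Write the SBP update as $m^{t+1}=(1-\lambda^t)m^t+\lambda^t(F(m^t)+Y^{t+1})$, where $Y^{t+1}$ is a bounded martingale difference.

\paragraph{Part (a).}
Every fixed point lies in every $\mathcal C^j$, so the fixed point is unique. Define $Z^0=0$ and $Z^{t+1}=(1-\lambda^t)Z^t+\lambda^tY^{t+1}$. The martingale $\sum\lambda^tY^{t+1}$ converges almost surely, so $Z^t\to0$ by Kronecker's lemma. The vector $m^t-Z^t$ is a convex combination of $m^0$ and the vectors $F(m^s)$, $s<t$, in which the weight of each fixed term tends to zero. Hence, if $F(m^t)$ approaches the convex set $\mathcal C^j$, then so does $m^t$. By continuity, $F(m^t)$ then approaches $\mathcal C^{j+1}$. Since $F(m^t)\in\mathcal C^0$ for all $t$, induction shows that $m^t$ approaches every $\mathcal C^j$, which proves the claim.

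\paragraph{Part (b).}
Take two 7-cycles that share one vertex $o$. Let $\psi_u\equiv1$, and let $\psi_{uv}(x,y)$ be $1$ if $x=y$ and $99$ otherwise. In the coordinates $z_e=m_e(1)-m_e(2)$, and with $\vartheta=0.98$,
\[
F_{uv}(z)=-\vartheta\tanh\Big(\sum_{w\in\Nb(u)\setminus v}\artanh z_{wu}\Big).
\]

We first check directly that the fixed point is unique (see~\cite{Wat} for general results on frustrated graphs). At a fixed point, let $S$ be the sum of the four fields $\artanh z_{wo}$ entering $o$, and let $a,a'$ be the two that come from one cycle. Then $a=-g(S-a')$ and $a'=-g(S-a)$, where $g(x)=\artanh(\vartheta^7\tanh x)$ is an odd, increasing, strict contraction. Hence $a=a'$. The function $a\mapsto a+g(S-a)$ is strictly increasing and equals $g(S)$ at zero, so $a$ has the sign of $-S$. This holds for all four fields, whose sum is $S$. Thus $S=0$ and $z=0$.

Next, consider vectors that take the same value $v_i$ on the $i$th edge of each of the four directed tours that start at $o$. On such vectors, $\nabla F(0)$ acts by $(v_1,\dots,v_7)\mapsto-\vartheta(3v_7,v_1,\dots,v_6)$. It therefore has the eigenvalue $3^{1/7}\vartheta e^{i\pi/7}$, whose real part exceeds $1.03$.

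We now use Theorem~1 of Pemantle~\cite{Pem}. It concerns recursions $z^{t+1}=z^t+\lambda^t(f(z^t)+Y^{t+1})$ with $f$ smooth, $\lambda^t=\Theta(1/t)$ and bounded martingale differences $Y^{t+1}$. Suppose that $f(0)=0$ and that $\nabla f(0)$ has an eigenvalue with positive real part. Suppose also that, when $z^t$ is near $0$, the conditional mean of $\langle Y^{t+1},w\rangle^+$ is bounded below by a positive constant, uniformly over unit vectors $w$. The conclusion is that $\mathbb P(z^t\to0)=0$.

We apply this with $f(z)=F(z)-z$. The coordinates of $Y^{t+1}$ are conditionally independent, with variances $\vartheta^2-F_e(z^t)^2$. Near $0$, the variable $\langle Y^{t+1},w\rangle$ is therefore bounded and centered, with variance bounded below, which gives the noise condition. Finally, the iterates stay in a compact set of positive messages, so $\Res(m^t)\to0$ would imply $z^t\to0$. \qed

\section{Discussion}\label{SecDisc}

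We have shown that contractivity is not needed to solve the BP equations at a cost linear in the number of states, and that for $\delta\ge1/d$ the worst-case cost per edge has order exactly $d/\delta$. Lemma~\ref{LemDescent} also supplies, for the anchored updates, the connection with the Bethe free energy that was asked about in~\cite{NW}.

Some gaps remain. Our bit count exceeds the lower bound by a factor $\delta^{-o(1)}$. When $\delta<1/d$, our general operation count exceeds $d/\delta$ by such a factor, and we do not know the optimal cost. The guarantee is an expected average over edges, and we have not proved an analogue of the high-probability bound in~\cite{NW}. Finally, we make no claim about practical performance. It would be valuable to obtain the same rates with moderate constants.

\appendix

\section{Proof of Lemma~\ref{LemDescent}}\label{AppDescent}

Until $\eta$ is chosen, no constant depends on it. Let $\sd_u$ denote standard deviation under $\nu_u$. For $\varphi$ bounded by a constant, the distribution $P=\nu_uq_u[\varphi]$ satisfies $c\nu_u\le P\le C\nu_u$, and the derivative of $q_u[\varphi]$ in a direction $\chi$ is $q_u[\varphi](\chi-P\chi)$. Integrating along a segment shows that, for such $\varphi$ and $\varphi'$,
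\begin{equation}\label{EqLip}
\|G_{uv}(\varphi)-G_{uv}(\varphi')\|_\infty\le\kappa\,\nu_u\big|q_u[\varphi]-q_u[\varphi']\big|\le C\sd_u(\varphi-\varphi').
\end{equation}
The same formula shows that $q_u$ is Lipschitz on such functions, both in $L^2(\nu_u)$ and in the supremum norm.

Put $\tau_u^t=\nu_uq_u[h_u^t]$, $\Delta_u=\tau_u^{t+1}-\tau_u^t$ and $a_u^t=\sd_u(h_u^{t+1}-h_u^t)$. The quantity $\Delta_u(h_u^{t+1}-h_u^t)$ equals the symmetrized Kullback--Leibler divergence between $\tau_u^t$ and $\tau_u^{t+1}$. It is also the average, along the segment from $h_u^t$ to $h_u^{t+1}$, of the variance of $h_u^{t+1}-h_u^t$ under $\nu_uq_u[h]$. Therefore
\begin{equation}\label{EqMove}
\|\Delta_u\|_1\le Ca_u^t,\qquad\KL(\tau_u^{t+1}\|\tau_u^t)\le C(a_u^t)^2,\qquad\Delta_u(h_u^{t+1}-h_u^t)\ge c(a_u^t)^2 .
\end{equation}

\paragraph{Tracking the Sinkhorn potentials.}
By~\eqref{EqOsc} and the contraction principle, applied modulo constants, the equations $\bar\ell^t_{uv}=G_{uv}(h_u^t-\bar\ell^t_{vu})$, $(u,v)\in\DE$, have a unique solution. By~\eqref{EqOsc} and~\eqref{EqLip},
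\[
\osc(\bar\ell_{uv}^{t+1}-\bar\ell_{uv}^t)\le\gamma\osc(\bar\ell_{vu}^{t+1}-\bar\ell_{vu}^t)+Ca_u^t .
\]
Combined with the same bound for the reversed edge, this shows that the left side is at most $C(a_u^t+a_v^t)$. Hence $\zeta_e^t=\osc(\ell_e^t-\bar\ell_e^t)$ satisfies
\[
\zeta_{uv}^{t+1}\le\gamma\zeta_{vu}^t+2\xi_{uv}^t+C(a_u^t+a_v^t),\qquad\zeta_{uv}^0\le\log\kappa .
\]
Let $Z^2=\sum_{t\le T}\sum_e(\zeta_e^t)^2$, $A^2=\sum_{t<T}\sum_u(a_u^t)^2$ and $\Xi^2=\sum_{t<T}\sum_e(\xi_e^t)^2$. Taking Euclidean norms over $t$ and $e$, and using $\gamma<1$, we obtain
\begin{equation}\label{EqTrack}
Z^2\le C(|\DE|+\Xi^2+A^2).
\end{equation}

\paragraph{The free energy.}
For an edge $\{u,v\}$, define
\[
\Lambda(\tau;f,g)=-\tau_uf-\tau_vg-\log\sum_{x,y}\psi_{uv}(x,y)e^{-f(x)-g(y)}\tau_u(x)\tau_v(y),
\]
and let $W_{uv}(\tau)=\max_{f,g}\Lambda(\tau;f,g)$. The function $\Lambda$ is concave in $(f,g)$. For $\tau=\tau^t$, its gradient vanishes at $(\bar\ell^t_{vu},\bar\ell^t_{uv})$, so the maximum is attained there. The choice $f=g=0$ gives $W_{uv}\ge-\log\kappa$, and Jensen's inequality gives $W_{uv}\le0$. Put
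\[
\mathcal B^t=\sum_u\KL(\tau_u^t\|\nu_u)+\sum_{\{u,v\}\in\mathcal E}W_{uv}(\tau^t).
\]
This is the Bethe free energy with the edge beliefs optimized out. It satisfies $\mathcal B^0-\mathcal B^T\le|\mathcal E|\log\kappa$.

Let $(f,g)=(\bar\ell_{vu}^{t+1},\bar\ell_{uv}^{t+1})$, and let $Q$ be the matrix $\psi_{uv}(x,y)e^{-f(x)-g(y)}$, scaled so that $(\tau_u^{t+1})^\top Q\tau_v^{t+1}=1$. Its entries are at most $\kappa^3$. Stationarity says that $Q\tau_v^{t+1}$ and $Q^\top\tau_u^{t+1}$ are vectors of ones. Since $\Delta_u$ and $\Delta_v$ sum to zero, it follows that $(\tau_u^t)^\top Q\tau_v^t=1+\Delta_u^\top Q\Delta_v$. Thus
\begin{align*}
W_{uv}(\tau^{t+1})-W_{uv}(\tau^t)&\le\Lambda(\tau^{t+1};f,g)-\Lambda(\tau^t;f,g)\\
&\le-\Delta_uf-\Delta_vg+\kappa^3\|\Delta_u\|_1\|\Delta_v\|_1 .
\end{align*}
The node term of $\mathcal B$ changes by $\Delta_uh_u^t+\KL(\tau_u^{t+1}\|\tau_u^t)$. By~\eqref{EqAnchor}, we have $h_u^t-\sum_w\ell_{wu}^{t+1}=-(h_u^{t+1}-h_u^t)/\eta$. Summing over nodes and edges and using~\eqref{EqMove} gives
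\begin{align*}
\mathcal B^{t+1}-\mathcal B^t&\le\sum_u\Big[\Delta_u\Big(h_u^t-\sum_w\bar\ell_{wu}^{t+1}\Big)+C(a_u^t)^2\Big]\\
&\le-\Big(\frac c\eta-C\Big)\sum_u(a_u^t)^2+\sum_e(\zeta_e^{t+1})^2 .
\end{align*}
Now sum over $t$ and apply~\eqref{EqTrack}. If $\eta$ is a sufficiently small constant, the terms in $A^2$ can be absorbed, and $A^2+Z^2\le C(|\DE|+\Xi^2)$.

\paragraph{The residual.}
By~\eqref{EqAnchor},
\[
\sum_{w\in\Nb(u)\setminus v}\ell_{wu}^{t+1}=h_u^{t+1}-\ell_{vu}^{t+1}+(\eta^{-1}-1)(h_u^{t+1}-h_u^t).
\]
Hence~\eqref{EqLip} and~\eqref{EqOsc} give $r_{uv}^{t+1}\le Ca_u^t/\eta+\zeta_{vu}^{t+1}+\zeta_{uv}^{t+1}$. Squaring and summing completes the proof. \qed

\section{Proof of Lemma~\ref{LemWidth}}\label{AppWidth}

The idea is that each application of $K_{uv}$ improves the decay of the Kolmogorov widths of a set of functions, while the pointwise operations between applications nearly preserve it. The latter principle is due, in a different setting, to Cohen and DeVore~\cite{CD}. We prove the version that we need.

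\paragraph{A gauge for sets of functions.}
Consider sets of functions on the particles of one node. An \emph{ellipsoid} is a set $\{\sum_ic_ia_ib_i:\sum_ia_i^2\le1\}$, where $c=(c_i)$ is a bounded nonnegative sequence and the functions $b_i$ satisfy $\sum_ib_i(x)^2\le1$ for every $x$. For $0<p\le\infty$, let $\sigma_p(S)$ be the infimum of $\|c\|_p$ over the ellipsoids that contain $S$. Ellipsoids are convex and symmetric. By Cauchy--Schwarz, $\|f\|_\infty\le\sigma_p(S)$ for all $f\in S$, and for a single function $\sigma_p(\{f\})=\|f\|_\infty$. We need six further properties.

\begin{enumerate}[(E1)]
\item \emph{Products.} For the set of pointwise products, $\sigma_p(SS')\le\sigma_p(S)\sigma_p(S')$. This follows by taking tensor products of the representations.

\item \emph{Sums.} We have $\sigma_p(\sum_{n\ge1}S_n)\le\|(2^n\sigma_p(S_n))_n\|_p$. To see this, concatenate the representations, multiplying $c$, $a$ and $b$ in the $n$th one by $2^n$, $2^{-n/2}$ and $2^{-n/2}$ respectively. The same bound holds for unions, because ellipsoids contain zero. Applying (E1) and (E2) to the exponential series, we see that $\sigma_p(\exp S)$ is bounded in terms of $p$ and $\sigma_p(S)$.

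\item \emph{Smoothing.} If $1/p'=1/p+1/2$, then $\sigma_{p'}(K_{uv}S)\le2^{1/p'}\kappa\,\sigma_p(S)$.

Indeed, the operator $V:a\mapsto\sum_ic_ia_ib_i$, from $\ell^2$ to $L^2(\nu_u)$, factors as $B\operatorname{diag}(c)$, where $B$ has Hilbert--Schmidt norm at most one. Singular values satisfy $s_{2i-1}(V)\le s_i(B)s_i(\operatorname{diag}(c))$, so H\"older's inequality gives $\|s(V)\|_{p'}\le2^{1/p'}\|c\|_p$. By the singular value decomposition, each $f\in S$ equals $\sum_is_i(V)a_i'f_i$, where $\|a'\|_2\le1$ and the $f_i$ are fixed and orthonormal. By Bessel's inequality,
\begin{equation}\label{EqBessel}
\sum_i(K_{uv}f_i(y))^2\le\|\psi_{uv}(\cdot,y)\|_{L^2(\nu_u)}^2\le\kappa^2 ,
\end{equation}
so we may take the functions $K_{uv}f_i/\kappa$ as the new $b_i$.

\item \emph{Compactness.} Suppose that $\sigma_p(S)<A$ and $p<p'<\infty$. Then $S$ is covered by translates $f_1+S',\dots,f_l+S'$, where $f_i\in S$, $\sigma_{p'}(S')\le1/4$, and $l$ is bounded in terms of $(A,p,p')$.

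To prove this, order $c$ so that $c_i\le Ai^{-1/p}$, and put $\beta=p/p'$. Write the elements of $S$ as $\sum_ic_i^\beta(c_i^{1-\beta}a_i)b_i$, and note that $\|(c_i^\beta)\|_{p'}\le A^\beta$. The vectors $(c_i^{1-\beta}a_i)_i$ lie in a compact subset of $\ell^2$ that depends only on $(A,p,p')$. Partition this subset into finitely many pieces of diameter at most $A^{-\beta}/4$, and choose one element of $S$ for each piece that occurs.

\item \emph{Logarithms.} If $S$ is covered by $l$ translates $f_i+S'$ with $1\le f_i\le\kappa$ and $\sigma_p(S')\le1/4$, then $\sigma_p(\log S)$ is bounded in terms of $(l,p,\kappa)$.

As in the proof of Wiener's lemma, expand $\log(f_i+g)=\log f_i-\sum_{n\ge1}(-g/f_i)^n/n$. By (E1), the $n$th term ranges over a set of gauge at most $4^{-n}$. Now apply (E2) to the series and to the union over $i$.

\item \emph{Approximation.} If $\sigma_p(S)<A$ and $p<\infty$, then $S$ is within $An^{-1/p}$, in the supremum norm, of a subspace of dimension at most $n$. This follows by keeping the $n$ largest $c_i$ and applying Cauchy--Schwarz to the rest.
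\end{enumerate}

\paragraph{Sets that approximate the trajectory.}
Let $\mathcal L^0_{uv}$ consist of all functions with values in $[0,\log\kappa]$. Define recursively
\begin{gather*}
\mathcal Q^j_{uv}=\Big\{q_u[h-\ell]\;:\;h\in\conv\sum_{w\in\Nb(u)}\mathcal L^j_{wu},\ \ \ell\in\mathcal L^j_{vu}\Big\},\\
\mathcal M^{j+1}_{uv}=\{1\}\cup K_{uv}\mathcal Q^j_{uv},\qquad\mathcal L^{j+1}_{uv}=\log\mathcal M^{j+1}_{uv}.
\end{gather*}
The elements of $\mathcal M^j$ take values in $[1,\kappa]$, and those of $\mathcal Q^j$ in $[c,C]$. We claim that for $j\ge2$ and $1/p_j=(j-2)/4$,
\begin{equation}\label{EqGauge}
\sigma_{p_j}(\mathcal L^j_e)+\sigma_{p_j}(\mathcal Q_e^j)\le C_j\qquad\text{for all }e,
\end{equation}
where $C_j$ depends only on $(j,\kappa,\rho)$. By (E1), (E2) and the boundedness of the normalizing constant in $q_u$, it suffices to prove the bound for $\mathcal L^j$.

For the case $j=2$, call a set \emph{small} if, for each $\varepsilon>0$, it has an $\varepsilon$-net in $L^2$ whose size is bounded in terms of $(\varepsilon,\kappa,\rho)$. The operator $K_{uv}:L^2(\nu_u)\to L^2(\nu_v)$ has Hilbert--Schmidt norm at most $\kappa$. Its $i$th singular value is therefore at most $\kappa/\sqrt i$, and so $\mathcal M^1$ is small. Smallness is preserved by Lipschitz maps, by sums of boundedly many sets and by convex hulls, so $\mathcal Q^1$ is small. Cover $\mathcal Q^1$ by boundedly many $L^2$ balls of radius $1/(4\kappa)$ centered in $\mathcal Q^1$. By~\eqref{EqBessel}, $K_{uv}$ maps the ball of this radius about zero to a set with $\sigma_\infty\le1/4$. Thus (E5) applies to $\mathcal M^2$, and it bounds $\sigma_\infty(\mathcal L^2)$.

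For the inductive step, \eqref{EqGauge} and (E3) bound $\sigma_p(\mathcal M^{j+1})$, where $1/p=1/p_j+1/2$. Since $p<p_{j+1}<\infty$, properties (E4) and (E5) then bound $\sigma_{p_{j+1}}(\mathcal L^{j+1})$. This proves~\eqref{EqGauge}.

\paragraph{Conclusion.}
The anchor $h_u^t$ is a convex combination of the sums $\sum_w\ell_{wu}^s$ with $s\le t$, and the maps $q_u$ and $G_{uv}$ are Lipschitz in the supremum norm. Suppose that, at all times, the log-messages entering $u$ are within $\epsilon'$ of the sets $\mathcal L^j_{wu}$. Then $q_{uv}^t$ is within $C\epsilon'$ of $\mathcal Q_{uv}^j$, and $\ell_{uv}^{t+1}$ is within $C\epsilon'+\xi_{uv}^t$ of $\mathcal L_{uv}^{j+1}$. Also, $\ell_{uv}^0=0$ belongs to $\mathcal L_{uv}^{j+1}$. For $j=0$ the supposition holds with $\epsilon'=0$. By induction, if all errors within distance $j$ of $e$ are at most $\epsilon$, then every $q_e^t$ is within $C_j\epsilon$ of $\mathcal Q_e^j$. Choose $j$ with $p_j\le\alpha$, and apply~\eqref{EqGauge} and (E6) with $n=\lceil\epsilon^{-\alpha}\rceil$. \qed

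\section{Proof of Lemma~\ref{LemExt}}\label{AppExt}

\paragraph{The error of the weighted particles.}
Fix a node, drop its index, and condition on all landmarks and on the particles of all other nodes. Let $g$ be a fixed vector-valued function with $\|g(x)\|\le C$, and let $A$ be a fixed matrix, with Frobenius norm $\|A\|_F$. We claim that
\begin{equation}\label{EqCalib}
\E\|\hat\pi g-\pi g\|^2\le\frac CN\Big(\pi\|g-A\Phi\|^2+\frac{\|A\|_F^2}k\Big)+C\delta .
\end{equation}
The expression in parentheses is minimized by the ridge regression matrix $A^*=\pi(g\Phi^\top)\Omega$. On the event $k\|z\|\le1/2$, we have the identity
\[
\hat\pi g-\pi g=(\pi^0-\pi)(g-A^*\Phi)+\big[(\pi^0-\pi)(g\Phi^\top)\big]\Omega z .
\]
The first term on the right has second moment at most $\pi\|g-A^*\Phi\|^2/N$. An average of $N$ independent, centered, bounded vectors has fourth moment at most $C/N^2$. By Cauchy--Schwarz, the second term therefore has second moment at most $Ck^2/N^2$. By the same moment bound, the complementary event has probability at most $Ck^4/N^2$, and on it the error is bounded. Since $k^4/N^2\le k^6\delta^2\le64\delta$, the claim follows.

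\paragraph{Reduction to a fixed integrand.}
Let $e=(u,v)$. Recall that $n^3=\hat H(n^2)$. Replace the incoming messages $H_{wu}(n^2)$ by $\hat H_{wu}(n^2)$ one at a time, and interchange the sums over the states of $u$ and $w$. This writes $H_e(H(n^2))(y)-H_e(n^3)(y)$ as a sum, over $w\in\Nb(u)\setminus v$, of the terms
\begin{equation}\label{EqTerm}
(\pi_w-\hat\pi_w)\Big[K_{uw}^{\pi_u}f_u\prod_{s\in\Nb(w)\setminus u}K_{sw}^{\hat\pi_s}f_s\Big].
\end{equation}
Here $f_s=\prod_{s'\in\Nb(s)\setminus w}n^1_{s's}$ for $s\ne u$. The function $f_u$ is $\psi_{uv}(\cdot,y)$ times a product, over $s'\in\Nb(u)\setminus\{v,w\}$, of factors $H_{s'u}(n^2)$ or $\hat H_{s'u}(n^2)$.

Apart from the fixed function $\psi_{uv}(\cdot,y)$, every factor of every $f_s$ is thus the image of a bounded function under $K_{s's}^{\pi_{s'}}$ or $K_{s's}^{\hat\pi_{s'}}$, with $s'\in\Nb(s)\setminus w$. Its value at $x$ is the inner product of a vector of norm at most $C$, not depending on $x$, with
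\[
\big(\sqrt{\pi_{s'}(x')}\,\psi_{s's}(x',x)\big)_{x'}\qquad\text{or}\qquad\big(\sqrt{\pi^0_{s'}(x')}\,\psi_{s's}(x',x)\big)_{x'}
\]
respectively. In the second case, the bounded weights $\hat\pi_{s'}/\pi^0_{s'}$ are absorbed into the first vector. Taking tensor products, we obtain $f_s(x)=\langle a_s,b_s(x)\rangle$ with $\|a_s\|,\|b_s(x)\|\le C$. The vector $a_s$ may depend on all of the randomness. The function $b_s$ depends only on the particles of nodes other than $s$ and $w$.

Put $g_u=K_{uw}^{\pi_u}b_u$, put $g_s=K_{sw}^{\hat\pi_s}b_s$ for $s\ne u$, and let $g=\bigotimes_{s\in\Nb(w)}g_s$. The absolute value of~\eqref{EqTerm} is at most $C\|(\pi_w-\hat\pi_w)g\|$. The function $g$ does not depend on the particles of $w$, so~\eqref{EqCalib} applies to it.

\paragraph{Approximation by the landmarks.}
Let $A_s$ be the matrix with columns $\kappa b_s(Y_j^s)/\sqrt k$, $j=1,\dots,k$, and let $A=\bigotimes_sA_s$. This matrix does not depend on the particles of $w$ either. We have $\|A\|_F\le C$, and
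\[
A\Phi_w(x)=\bigotimes_{s\in\Nb(w)}\tilde g_s(x),\qquad\text{where}\quad\tilde g_s(x)=\frac1k\sum_{j=1}^k\psi_{sw}(Y_j^s,x)\,b_s(Y_j^s).
\]
For each $x$, both $\tilde g_s(x)$ and $g_s(x)$ are within mean-squared distance $C/k$ of $K_{sw}^{\pi_s}b_s(x)$. For $\tilde g_s$, this holds because the landmarks are independent of $b_s$. For $g_u$ it is trivial. For $g_s$ with $s\ne u$, it follows from~\eqref{EqCalib} at node $s$ with $A=0$, since $1/N+\delta\le C/k$.

Changing one tensor factor at a time, we get $\E\,\pi_w\|g-A\Phi_w\|^2\le C/k$. By~\eqref{EqCalib} at node $w$, the term~\eqref{EqTerm} has second moment at most $C/(kN)+C\delta\le C\delta$. There are fewer than $\rho$ such terms, which completes the proof. \qed

\end{document}
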